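# A Lower Bound on the Universal Conductivity of the Two Dimensional Boson Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use a correlation inequality to bound the logarithmic frequency integral of the conductivity of the 2-dimensional disordered boson Hubbard model, from above and below, by its equal time density matrix. The bounds hold in the ground state of every finite sample, at any density, repulsion and disorder. They show that the conductivity at the superfluid–Bose glass critical point cannot vanish, provided the density matrix obeys a static scaling hypothesis with an exponent in the range suggested by simulations. Finite size scaling then gives $\sigma_c\ge F(z+\eta)\,\sigma_Q/(zR)$, where $\sigma_Q=e_*^2/h$, $F$ is an explicit ratio of Gamma functions, and $R$ measures static sample to sample fluctuations. We compare this bound with the considerably larger Monte Carlo values.

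## Introduction

Whether interacting particles in a random potential can form a metal in two dimensions is an old question, and thin superconducting films have given it a sharp form. As thickness or magnetic field is varied, such films pass from superconducting to insulating behavior. At the boundary their resistance appears to approach a constant of order $h/4e^2$ [1].

If Cooper pairs survive on both sides of the transition, the natural description is the boson Hubbard model [2],

$$
H=-\frac t2\sum_{\langle ij\rangle}(a_i^\dagger a_j+a_j^\dagger a_i)+\frac V2\sum_i n_i^2+\sum_i\epsilon_i n_i . \tag{1}
$$

Here $t>0$, $V\ge0$, and the $\epsilon_i$ are independent and uniform in $[-\Delta,\Delta]$. Fisher, Grinstein and Girvin [3] argued from scaling that the critical conductivity $\sigma_c$ is a universal multiple of $\sigma_Q$.

Most of what is known about this number comes from simulation. Batrouni *et al.* [4] studied Eq. 1 directly and found $\sigma_c/\sigma_Q=0.45\pm0.07$ at half filling, with similar values at two other densities. Exact diagonalization [5] gave $0.15\pm0.01$, the Villain model [6] gave $0.14\pm0.01$, and a hard-core simulation [7] gave $1.2\pm0.2$. Lin, Sørensen and Ceperley [8] later returned to Eq. 1 with far more disorder realizations. They moved the critical point of Ref. 4 and obtained about $0.17$. Such estimates refer to the collisionless regime $\hbar\omega\gg k_BT$ [9], as does the present work.

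Analytic calculations have been approximate. A dual renormalization group at lowest order gives $0.25$ [10], and a recent large flavor expansion treats the different transition with particle–hole symmetry [11].

Even the positivity of $\sigma_c$ has not, to our knowledge, been derived from Eq. 1. Scaling fixes the power of frequency, but allows its coefficient to be zero. This can happen: bosons with a conserved dipole moment form a compressible, scale invariant state with $z=2$ which does not conduct [12]. Some property of Eq. 1 beyond scale invariance is therefore needed.

Here we identify such a property, an inequality for the four point function, and derive from it a lower bound on $\sigma_c$. The argument covers all densities at once and needs neither a Drude fit nor an analytic continuation. We first relate the conductivity to the fluctuations of the dipole moment and prove the inequality. We then obtain exact bounds for a single sample and apply them at the critical point. We close with a discussion of what remains unproved.

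## Sum Rule and Path Integral Methods

We set $\hbar=1$ and place $N=\rho L^2$ bosons on an $L\times L$ lattice with open boundaries. By the Perron–Frobenius theorem the ground state is unique and has positive amplitudes in the occupation basis. The density matrix

$$G_{ij}=\langle a_i^\dagger a_j\rangle$$

is therefore symmetric and positive semidefinite, with nonnegative entries. Site $i$ has position $\mathbf r_i$, measured from the center, and $r_{ij}=|\mathbf r_i-\mathbf r_j|$. A bar denotes the disorder average. The letters $c$ and $C$ stand for positive constants independent of $L$.

Let $X_\alpha=\sum_i r_i^\alpha n_i$, with $\alpha=x,y$, be the dipole moment. The current is $i[H,X_\alpha]$, so the Kubo formula, averaged over the two directions, reads

$$
\frac{\sigma_L(i\omega)}{\sigma_Q}=\frac{2\pi}{L^2}\sum_\alpha\sum_{\nu\ne0}|\langle \nu|X_\alpha|0\rangle|^2\frac{\omega\,\omega_\nu}{\omega^2+\omega_\nu^2}, \tag{2}
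$$

where $\omega_\nu=E_\nu-E_0$. Integration gives the sum rule of Souza, Wilkens and Martin [13],

$$
I_L\equiv\int_0^\infty\frac{d\omega}{\omega}\,\frac{\sigma_L(i\omega)}{\sigma_Q}=\frac{\pi^2}{L^2}\sum_\alpha {\rm Var}\,X_\alpha . \tag{3}
$$

The same integral of ${\rm Re}\,\sigma_L$ along the real axis has the same value.

Very high and very low frequencies contribute only a bounded amount to $\overline{I_L}$. The $f$-sum rule equates $2\sum_{\alpha,\nu}\omega_\nu|\langle \nu|X_\alpha|0\rangle|^2$ to minus the kinetic energy, which is at most $2tN$. At the other end, the Schwarz inequality gives

$$\sum_\alpha|\langle \nu|X_\alpha|0\rangle|^2\le L^4\sum_i|\langle \nu|n_i|0\rangle|^2 .$$

Perturbation theory gives $2\sum_{\nu\neq0}|\langle \nu|n_i|0\rangle|^2/\omega_\nu=-\partial\langle n_i\rangle/\partial\epsilon_i$, and the average of this derivative over $\epsilon_i$ is at most $N/2\Delta$. Hence

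$$
\frac{\overline{\sigma_L}(i\omega)}{\sigma_Q}\le\min\left(\frac{2\pi t\rho}{\omega},\ \frac{\pi\rho\,\omega L^6}{2\Delta}\right). \tag{4}
$$

Any growth of $\overline{I_L}$ with $L$ must therefore come from $tL^{-6}<\omega<t$.

To identify $\sigma_c$ we use finite size scaling in the following form. At the critical point we assume

$$\overline{\sigma_L}(i\omega)\le C\min[1,(\omega L^z)^\gamma]$$

for some $\gamma>0$, and that $\overline{\sigma_L}(i\omega)\to\sigma_c$ when $\omega\to0$ with $\omega L^z\to\infty$. This assumption permits $\sigma_c=0$. Integrating over frequency,

$$
\frac{\sigma_c}{\sigma_Q}=\lim_{L\to\infty}\frac{\overline{I_L}}{z\ln L}. \tag{5}
$$

The property of Eq. 1 which controls $I_L$ is that, for any sites $i,j,k,l$, distinct or not,

$$
\left|\langle a_i^\dagger a_k^\dagger a_ja_l\rangle-G_{ij}G_{kl}\right|\le G_{il}G_{kj}. \tag{6}
$$

To prove it we discretize imaginary time. Write the one-body part of $H$ as $H_0=\sum h_{ij}a_i^\dagger a_j$, let $\lambda=\sqrt{V\Delta\tau}$, and define

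$$
T=e^{-\lambda N}e^{-\Delta\tau H_0}\prod_i(1+\lambda a_i^\dagger a_i). \tag{7}
$$

Since $\ln(1+\lambda n)-\lambda n=-\lambda^2n^2/2+O(\lambda^3)$, we have $T=1-\Delta\tau H+O(\Delta\tau^{3/2})$ on the finite dimensional $N$ particle space. Thus $T^{L_\tau}\to e^{-\beta H}$ as $L_\tau=\beta/\Delta\tau\to\infty$. Letting $\beta\to\infty$ afterwards, the ground state is a limit of normalized vectors

$$\psi\propto T^{L_\tau}\Big(\sum_ia_i^\dagger\Big)^N|{\rm vac}\rangle .$$

It is enough to prove Eq. 6 for these.

We evaluate $\langle\psi|\psi\rangle$ by Wick's theorem. Draw a black vertex for each creation operator and a white vertex for each annihilation operator, counting a factor $\sum_ia_i^\dagger$ or its adjoint as one operator. Join each annihilator to every creator standing to its right, with the free propagator as the weight of the edge. These weights are matrix elements of $e^{-\tau h}$ with $\tau\ge0$, or sums of them. They are nonnegative because $t>0$.

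For each factor $1+\lambda a^\dagger a$, multiply the edges at its white vertex by $\lambda$, and then join its two vertices by an extra edge of weight one. Using the extra edge selects the term 1. Otherwise both operators must be contracted elsewhere. Up to a constant, $\langle\psi|\psi\rangle$ is then the total weight of the perfect matchings of a bipartite graph with nonnegative weights.

The inserted operators $a_i^\dagger,a_j,a_k^\dagger,a_l$ supply four more vertices, which we call $1,2,3,4$. They are normal ordered, so no edge joins two of them. Let $Z(S)$ be the matching weight when only the subset $S$ of these four is present. The corresponding expectation value is $Z(S)/Z(\emptyset)$.

Now superimpose a matching counted by $Z(S)$ on one counted by $Z(S^c)$. The result consists of doubled edges, even cycles, and two paths which end on $1,2,3,4$. Conversely, such a diagram is separated into two matchings by assigning its edges alternately.

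Each cycle can be separated in two ways, whatever $S$ is. A path can be separated in at most one way, since its end edge belongs to the first matching exactly when its end vertex lies in $S$. A path joining opposite colors has odd length, and is allowed when both or neither of its ends lie in $S$. A path joining equal colors has even length, and is allowed when exactly one end lies in $S$.

Let $W_{12|34}$, $W_{14|23}$ and $W_{13|24}$ be the total weights of diagrams with the indicated pairing of ends, including a factor 2 for each cycle. Then

$$
\begin{aligned}
Z(1234)Z(\emptyset)&=W_{12|34}+W_{14|23},\\
Z(12)Z(34)&=W_{12|34}+W_{13|24},\\
Z(14)Z(23)&=W_{14|23}+W_{13|24}.
\end{aligned} \tag{8}
$$

The $W$'s are nonnegative, so the three left sides satisfy the triangle inequalities. Dividing by $Z(\emptyset)^2$ gives Eq. 6.

Several of these ingredients are borrowed. Superposition of two matchings is a classical device [14], and the upper half of Eq. 6 is an analogue of the Lebowitz inequality [15]. Bravyi and Gosset [16] represented spin-1/2 XY ferromagnets, which include hard-core bosons, by perfect matchings. A recent preprint on XY and dimer models [17] proves a Simon–Lieb inequality for them. We claim no priority for the hard-core case of Eq. 6. Equation 7 allows us to treat the soft-core model, and our main contribution is the application to transport which follows.

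## Analytic Results

We begin with a single sample. Since $N$ is fixed,

$$\sum_\alpha{\rm Var}X_\alpha=-\tfrac12\sum_{ik}r_{ik}^2\big(\langle n_in_k\rangle-\langle n_i\rangle\langle n_k\rangle\big).$$

For $i\ne k$, Eq. 6 with $j=i$ and $l=k$ bounds the magnitude of the connected correlation by $G_{ik}^2$. Therefore

$$
I_L\le\frac{\pi^2}{2}\Lambda,\qquad \Lambda\equiv\frac1{L^2}\sum_{ij}r_{ij}^2G_{ij}^2 . \tag{9}
$$

For a lower bound we use the uncertainty principle, in the spirit of Pitaevskii and Stringari [18]. Let $w$ be any symmetric matrix with nonnegative entries and zero diagonal. It may depend on the sample. With $\mathbf e_{ij}=(\mathbf r_i-\mathbf r_j)/r_{ij}$, define the antihermitian operators

$$O_\alpha=\sum_{i\neq j}w_{ij}e^\alpha_{ij}\,a_i^\dagger a_j .$$

Their commutators with the dipole moment give

$$
\sum_\alpha\langle[X_\alpha,O_\alpha]\rangle=\sum_{ij}w_{ij}r_{ij}G_{ij}\equiv\mathcal N . \tag{10}
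$$

Because $G$ is symmetric, $\langle O_\alpha\rangle=0$, and we may subtract the disconnected part from $\langle O_\alpha^\dagger O_\alpha\rangle$. Equation 6 then yields

$$
\begin{aligned}
\sum_\alpha\langle O_\alpha^\dagger O_\alpha\rangle
&=-\sum_{ijkl}w_{ij}w_{kl}\,\mathbf e_{ij}\!\cdot\!\mathbf e_{kl}\left[\delta_{jk}G_{il}+\langle a_i^\dagger a_k^\dagger a_ja_l\rangle-G_{ij}G_{kl}\right]\\
&\le{\rm Tr}\,[w(1+G)wG]\equiv\mathcal D .
\end{aligned} \tag{11}
$$

The Schwarz inequality gives $\mathcal N^2\le4\mathcal D\sum_\alpha{\rm Var}X_\alpha$. Applying it once more to the disorder average, we find

$$
I_L\ge\frac{\pi^2\mathcal N^2}{4L^2\mathcal D},\qquad
\overline{I_L}\ge\frac{\pi^2\,\overline{\mathcal N}^{\,2}}{4L^2\,\overline{\mathcal D}} . \tag{12}
$$

For example, take $w_{ij}=r_{ij}G_{ij}$. Then $\mathcal N={\rm Tr}\,w^2$ and $\mathcal D\le N_0(1+N_0){\rm Tr}\,w^2$, where $N_0$ is the largest eigenvalue of $G$. Hence

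$$
\frac{\pi^2\Lambda}{4N_0(1+N_0)}\le I_L\le\frac{\pi^2\Lambda}{2}. \tag{13}
$$

Equations 9–13 involve no scaling assumption.

We now turn to the critical point, where $w$ must be chosen so that every length scale contributes. Take $L=2^m$ and write $G=\sum_{k=0}^{m+1}G^{(k)}$. Here $G^{(0)}$ keeps the entries with $r_{ij}\le1$, and $G^{(k)}$ keeps those with $2^{k-1}<r_{ij}\le2^k$. Tile the lattice with squares $B$ of side $2^k$, using a single square when $k\ge m$. The coherence of a square on its own scale is measured by

$$Y_k=\sum_{i\in B}\sum_j\big(G_{ij}^{(k)}\big)^2 .$$

Let $[\cdots]$ denote the average over squares and disorder. Our static scaling hypothesis is that one exponent $b$ governs both the mean of $Y_k$ and one higher moment:

$$
[Y_k]\ge c\,4^{bk}\quad(1\le k\le m),\qquad [Y_k^{\,q}]\le C\,4^{bkq}\quad(0\le k\le m+1). \tag{14}
$$

This is the behavior expected at a fixed point with finite disorder. Since $Y_k$ is summed over a square, Eq. 14 allows the individual $G_{ij}$ to be multifractal.

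*If Eq. 14 holds with $0<b<1$ and some $q>1/\min(b,1-b)$, then $\overline{I_L}\ge c\ln L$.*

To show this we choose

$$
w=\sum_{k=1}^m w^{(k)},\qquad w^{(k)}=2^{k(1-2b)}G^{(k)} . \tag{15}
$$

The first part of Eq. 14 gives

$$
\overline{\mathcal N}/L^2\ge\sum_{k=1}^m2^{k(1-2b)}\,2^{k-1}\,4^{-k}[Y_k]\ge cm/2 . \tag{16}
$$

To estimate $\overline{\mathcal D}$ we use the norms $\|M\|_p=(L^{-2}\,\overline{{\rm Tr}|M|^p})^{1/p}$. The matrix $G^{(k)}$ connects a square only to itself and its eight neighbors. It is thus a sum of nine matrices, each with at most one nonzero block in every block row and block column.

The nonzero singular values of such a matrix are those of its blocks. For $p\ge2$ each block $M_B$ obeys ${\rm Tr}|M_B|^p\le({\rm Tr}|M_B|^2)^{p/2}\le Y_k^{p/2}$. There are at most $4L^2/4^k$ squares, so for $2\le p\le2q$,

$$
\|G^{(k)}\|_p\le C\,2^{k(b-2/p)},\qquad \|w^{(k)}\|_p\le C\,2^{k(1-b-2/p)} . \tag{17}
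$$

The unit matrix in $1+G$ has norm one and can be included with $G^{(0)}$.

Expand the four factors of $\mathcal D$ by scale. In a given term, name the scales in decreasing order, $k_1\ge k_2\ge k_3\ge k_4$. The trace is a sum over closed quadrilaterals, in which no side exceeds the sum of the other three. The term therefore vanishes unless $k_1-k_2\le2$.

Apply Hölder's inequality for traces, with $p=2q$ for the two shortest scales and $p=2q/(q-1)$ for the two longest. The reciprocals add to one, and both values lie in $[2,2q]$ because $q>2$. By Eq. 17 the contribution to $\overline{\mathcal D}/L^2$ is at most $C\,2^{\sum_\mu k_\mu f_\mu}$. Here $f_\mu+2/p_\mu$ equals $b$ for two of the factors and $1-b$ for the other two. It follows that

$$\sum_\mu f_\mu=0,\qquad |f_\mu|\le1,\qquad f_3,f_4\ge\delta\equiv\min(b,1-b)-1/q>0 .$$

Consequently

$$
\sum_\mu k_\mu f_\mu=\sum_\mu(k_\mu-k_1)f_\mu\le2-\delta(k_1-k_3)-\delta(k_1-k_4). \tag{18}
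$$

At fixed $k_1$, the scale $k_2$ takes at most three values, and the sums over $k_3$ and $k_4$ are bounded by convergent geometric series. Thus $\overline{\mathcal D}/L^2\le C(m+2)$. Together with Eqs. 12 and 16, this proves $\overline{I_L}\ge c\ln L$.

Equation 4 now gives, for large $L$,

$$
\frac1{6\ln L}\int_{tL^{-6}}^{t}\frac{d\omega}\omega\,\overline{\sigma_L}(i\omega)\ \ge\ c\,\sigma_Q . \tag{19}
$$

The mean conductivity over an ever wider range of frequencies stays away from zero, with no assumption about the dynamics. If Eq. 5 also holds, then $\sigma_c>0$.

There is a converse. If $[Y_k]\le C4^{bk}$ with $b<0$, Eq. 9 gives $\overline{I_L}\le C\sum_k4^{bk}$, which is bounded. Equation 5 then gives $\sigma_c=0$. For $b<1$, apart from the marginal case $b=0$, the sign of $b$ therefore decides whether the critical point conducts.

To connect $b$ with measured exponents, recall that $\overline{G_{ij}}\sim r_{ij}^{-s}$ with $s=z+\eta$. Since $\overline{G_{ij}^2}\ge\overline{G_{ij}}^{\,2}$, we have $b\ge2-s$. Equality holds when the relative fluctuations of $G_{ij}$ are bounded. In that case our condition is $1<s<2$, and the converse says that a conducting critical point must have $\eta\le2-z$. At $z=2$ this is the inequality $\eta\le0$ proposed in Ref. 2.

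Large scale simulations [19–21] give central values of $s$ between $1.45$ and $1.72$ (Table I). These imply $b>0$. They also imply $b<1$, unless multifractality is strong.

We next make the bound explicit. In place of Eq. 14, suppose that $1<s<2$ and that $\overline{G_{ij}}\le C(1+r_{ij})^{-s}$ for all pairs. Suppose also that $r_{ij}^s\overline{G_{ij}}\to A>0$ for bulk pairs, meaning that $r_{ij}\to\infty$ while remaining negligible compared with the distance to the edge. Choose $w_{ij}=r_{ij}^{s-3}$ for $i\ne j$, and define

$$
R=\limsup_{L\to\infty}\frac{\overline{\mathcal D}}{\mathcal D_0},\qquad \mathcal D_0={\rm Tr}\,[w(1+\overline G)w\overline G]. \tag{20}
$$

This is an equal time ratio, equal to one if $G$ does not fluctuate between samples. If $\overline{G_{ij}^2}\le R_0\overline{G_{ij}}^{\,2}$ for all pairs, the Schwarz inequality gives $R\le R_0$.

Both $r^{-s}$ and $r^{s-3}$ are integrable at short distance in the plane, and their product falls as $r^{-3}$. Hence $(w\overline G)_{ij}\le C/(1+r_{ij})$ everywhere. For bulk pairs, dominated convergence gives $r_{ij}(w\overline G)_{ij}\to AK_s$, where

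$$
K_s=\int\frac{d^2y}{|\mathbf y|^{s}\,|\hat{\mathbf x}-\mathbf y|^{3-s}}
=\pi\,\frac{\Gamma(1-\frac s2)\,\Gamma(\frac{s-1}2)}{\Gamma(\frac s2)\,\Gamma(\frac{3-s}2)} . \tag{21}
$$

The integral follows from the Fourier transform of $r^{-u}$, which is $2^{2-u}\pi\,k^{u-2}\,\Gamma(1-u/2)/\Gamma(u/2)$.

Now $\overline{\mathcal N}=\sum_{i\ne j} r_{ij}^{s-2}\overline{G_{ij}}$ and $\mathcal D_0=\sum_{ij}(w+w\overline G)_{ij}(w\overline G)_{ji}$. In the latter, $w_{ij}$ is negligible beside $1/r_{ij}$ at large distance. Both summands are bounded by $C(1+r_{ij})^{-2}$.

Fix a small $\varepsilon$. Pairs with $r_{ij}<1/\varepsilon$ or $r_{ij}>\varepsilon^2L$ contribute $O(L^2)$ to either sum. Sites within $\varepsilon L$ of an edge contribute $O(\varepsilon L^2\ln L)$. Letting $L\to\infty$ and then $\varepsilon\to0$, we obtain

$$
\frac{\overline{\mathcal N}}{L^2\ln L}\to2\pi A,\qquad \frac{\mathcal D_0}{L^2\ln L}\to2\pi A^2K_s^2 . \tag{22}
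$$

The nonuniversal amplitude $A$ cancels in Eq. 12, and Eq. 5 gives

$$
\frac{\sigma_c}{\sigma_Q}\ \ge\ \frac{F(z+\eta)}{zR},\qquad
F(s)=\frac\pi2\left[\frac{\Gamma(\frac s2)\,\Gamma(\frac{3-s}2)}{\Gamma(1-\frac s2)\,\Gamma(\frac{s-1}2)}\right]^2 . \tag{23}
$$

Table I evaluates $F/z$ for the published exponents.

The function $F$ vanishes at both ends of the interval $1<s<2$. Two continuum examples, which play no part in the proofs, explain why.

First consider a Gaussian state of particle–hole pairs with squeezing parameter $\theta_k=\frac12(2-s)\ln(1/k)$, so that $G\sim r^{-s}$. It has ${\rm Var}X_\alpha=\sum_{\mathbf k}(\partial\theta_k/\partial k_\alpha)^2$, and hence $I_L\simeq\frac\pi8(2-s)^2\ln L$. At $s=z=1$ this reproduces the free boson conductivity $\pi\sigma_Q/8$ [22], which checks our normalization. As $s\to2$, the ratio of $F(s)$ to $\frac\pi8(2-s)^2$ tends to one, so in this limit the Gaussian state saturates the bound.

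Second, consider the dipole conserving state of Ref. 12. Its phase is a logarithmically correlated Gaussian field, so $G\sim r^{-s}$ although $\sigma=0$. The three quantities in Eq. 8 are then proportional to $(r_{13}r_{24})^s$, $(r_{14}r_{23})^s$ and $(r_{12}r_{34})^s$. By Ptolemy's theorem, these obey the triangle inequalities for all separated points exactly when $s\le1$. Equation 8 thus excludes this insulator for $s>1$, but cannot exclude it for $s\le1$.

## Conclusions

We have bounded the integrated conductivity of the disordered boson Hubbard model on both sides by its equal time density matrix. Equations 6 and 9–13 are exact for every sample, density and repulsion. With the static hypothesis Eq. 14, they show that the critical point conducts, a conclusion which had rested on simulations and approximate expansions. Equation 23 is, as far as we know, the first explicit lower bound on the universal conductivity of this transition.

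The result has three limitations. First, the statements at the critical point are conditional. We have not derived Eq. 14 or finite size scaling from the Hamiltonian, and we know of no direct measurement of $b$ or $R$. The scale invariant distribution of the stiffness found in Ref. 20 is supporting evidence only.

Second, we have not sharpened the numerical estimate of $\sigma_c$. For $R$ near one the bound is about $0.01\,\sigma_Q$, against the value $0.17\,\sigma_Q$ of Ref. 8, and it does not discriminate among the published numbers.

Third, for $b>0$ our upper bound grows as a power of $L$, so the finiteness and universality of $\sigma_c$ still rest on Ref. 3.

Both $b$ and $R$ can be obtained from equal time measurements on two replicas of each sample. Such a calculation would test the condition $0<b<1$ and turn Eq. 23 into a definite number.

## Table I

| Model | $z$ | $\eta$ | $s$ | $F(s)/z$ |
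|---|---|---|---|---|
| Rotors [19] | 1.80(5) | −0.3(1) | 1.50 | 0.011 |
| Hard-core bosons [20] | 1.85(15) | −0.40(15) | 1.45 | 0.011 |
| Hard-core bosons [21] | 1.88(8) | −0.16(8) | 1.72 | 0.007 |
| Rotors [21] | 1.99(5) | −0.3(1) | 1.69 | 0.008 |

Published exponents for models believed to share the universality class of Eq. 1. The last column is the lower bound on $R\,\sigma_c/\sigma_Q$ from Eq. 23, evaluated at the central values.
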